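\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\Fg}{Fg}
\newcommand{\PBL}{\mathrm{PBL}}
\newcommand{\PMV}{\mathrm{PMV}}
\newcommand{\PP}{\mathrm{P}\Pi}
\newcommand{\Luk}{[0,1]_{\textup{\L}}}
\newcommand{\lex}{\times_{\mathrm{lex}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\begin{document}

\title{Possibilistic BL-algebras: axiomatizing Hájek's fuzzy modal logic KD45}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1998 Hájek asked for an axiomatization of the fuzzy modal logic KD45, whose modalities are the necessity and possibility degrees induced by a possibility distribution. In this article we define a finitely based variety of BL-algebras with two operators, the possibilistic BL-algebras, and prove that the associated calculus axiomatizes KD45 over the class of all continuous t-norms. Adding the usual propositional axioms we obtain finite axiomatizations of KD45 over \L ukasiewicz logic and over product logic, for both the standard and the general semantics. No truth constants or infinitary rules are used. In the last section we prove that over the class of all BL-chains there is no finite axiomatization.
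\end{abstract}

\section{Introduction}

In \cite[Section 8.3]{Hajek98} Hájek studied two modal expansions of basic fuzzy logic. One of them is an analogue of S5. The other is an analogue of the belief logic KD45. Its models carry a fuzzy set $\pi$ of worlds with supremum $1$, called a possibility distribution, and
\[
\|\square\varphi\| = \inf_w \big(\pi(w) \to \|\varphi\|_w\big), \qquad \|\lozenge\varphi\| = \sup_w \big(\pi(w) * \|\varphi\|_w\big).
\]
Hájek left open the problem of finding an elegant axiomatization for this logic (see \cite[pp.~227--228]{Hajek98} and the account in \cite[Section 6]{BCR18}). One obstacle is that the normality axiom $\square(\varphi\to\psi)\to(\square\varphi\to\square\psi)$ fails unless $*$ is idempotent.

For Gödel logic the problem was addressed in \cite{BEGR16} and solved by Rodríguez, Tuyt, Esteva and Godo in \cite{RTEG22}. Possibilistic logics over finite MV-chains were treated in \cite{HHEGG94,BCMR23}. Vidal, Esteva and Godo \cite{VEG17} studied a version over product logic that uses truth constants, the operator $\Delta$ and infinitary rules. As a step towards the general problem, Busaniche, Cordero and Rodríguez introduced pseudomonadic, or epistemic, BL-algebras \cite{BCR18,BCR19}. As far as we know, the problem has remained open for infinite-valued \L ukasiewicz logic, for product logic and for basic logic.

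Our method comes from the theory of monadic BL-algebras of Castaño, Cimadamore, Díaz Varela and Rueda \cite{CCDR17}. They describe the quantifiers by their range, which is a subalgebra. When the range is a chain they extend an argument of Rutledge \cite{Rutledge59}: a filter that is maximal among those avoiding a suitable join-closed set gives a totally ordered quotient containing the range. Such quotients serve as possible worlds. We will look for quotients in which, moreover, a prescribed degree of possibility or necessity is attained. As in \cite{BeHa02,CCDR21}, the quotients are then put together by amalgamation.

In Section 2 we define possibilistic BL-algebras by adding two identities to known laws of epistemic BL-algebras, and we check them in the intended models. In Section 3 we show that the two identities provide the prime filters we need. Section 4 contains the main result: the corresponding finite calculus is complete for possibilistic models over continuous t-norms (Theorem \ref{thm:main}). In Section 5 we prove the analogous results for \L ukasiewicz logic, where one new axiom suffices, and for product logic (Theorems \ref{thm:mv} and \ref{thm:prod}). Finally, in Section 6 we show that the logic of all BL-chains, and also that of all complete BL-chains, is not finitely axiomatizable (Theorem \ref{thm:nfa}). Together with \cite{RTEG22}, this settles the finite axiomatizability of KD45 over basic, \L ukasiewicz, Gödel and product logic, under both the standard and the general semantics.

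For the elementary theory of BL-algebras and MV-algebras we rely on \cite{Hajek98,CDM00}.

\section{Possibilistic BL-algebras: definition and basic properties}

In this section we define the variety, reduce its study to algebras whose operators have a totally ordered range, and present the main examples. We write $\forall$ and $\exists$ for the algebraic counterparts of $\square$ and $\lozenge$. Powers refer to $*$, and $*$ binds more tightly than $\to$.

\begin{dfn}
A \emph{possibilistic BL-algebra} is a BL-algebra with two unary operations $\forall$ and $\exists$ that satisfy:
\begin{enumerate}[(P1)]
\item $\forall 1\approx 1$, \ $\exists 1\approx 1$, \ $\exists 0\approx 0$.
\item $\forall\exists x\approx\exists x$.
\item $\forall(x\to\forall y)\approx\exists x\to\forall y$.
\item $\forall(\forall x\to y)\approx\forall x\to\forall y$.
\item $\forall(x\wedge y)\approx\forall x\wedge\forall y$.
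\item $\exists(x*\exists y)\approx\exists x*\exists y$.
\item $\forall y*\exists x\leq\exists\big(x*(\exists x\to x*y)\big)$.
\item $\big[(z^2\to\forall x)\to(z\to(\forall x)^2)\big]\vee\big[\forall y*\forall\big(((y\to x)\to\forall x)\to x\big)\to\forall x\big]\approx 1$.
\end{enumerate}
We write $\mathbb{PBL}$ for the variety of these algebras.
\end{dfn}

Conditions (P1)--(P6) are laws of the algebras in \cite{BCR18,BCR19}. The new conditions are (P7) and (P8).

\begin{lem}\label{lem:basic}
Let $\mathbf A\in\mathbb{PBL}$, $C=\forall A$, $a\in A$ and $c\in C$.
\begin{enumerate}[$(1)$]
\item $C=\exists A$ and $\forall c=\exists c=c$.
\item $\forall(a\to c)=\exists a\to c$, \ $\forall(c\to a)=c\to\forall a$, \ and \ $\exists(a*c)=\exists a*c$.
\item $C$ is the universe of a BL-subalgebra $\mathbf C$ of $\mathbf A$.
\item $\forall$ and $\exists$ preserve the order.
\end{enumerate}
\end{lem}

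\begin{proof}
The first two equalities in (2) are (P3) and (P4). Thus $\forall c=\forall(1\to c)=\exists 1\to c=c$. By (P2), $\exists A\subseteq C$. For $d\in C$ we have
\[
\exists c\to d=\forall(c\to d)=c\to\forall d=c\to d.
\]
Taking $d=c$ and $d=\exists c$ we get $\exists c=c$. This proves (1), and the last equality in (2) is now (P6). The displayed line shows that $C$ is closed under $\to$, and $c*d=\exists(c*d)\in C$. Since $0,1\in C$ and the lattice operations are definable from $*$ and $\to$, (3) follows. Finally, $\forall$ preserves the order by (P5), and if $a\leq b$, then $\exists a\to\exists b=\forall(a\to\exists b)\geq\forall(b\to\exists b)=1$.
\end{proof}

We call $\mathbf C$ the \emph{range} of $\mathbf A$.

\begin{obs}
For $x=1$, (P7) gives $\forall y\leq\exists y$. If instead we put $y=1$ and multiply by $\exists x$, we get $(\exists x)^2\leq\exists(x^2)$. This is the essential half of axiom (M5) of monadic BL-algebras \cite{CCDR17}. It also shows that (P7) does not follow from (P1)--(P6). Indeed, these hold in the three-element MV-chain with $\forall\frac12=0$ and $\exists\frac12=1$, an example we borrow from \cite{CMT24}, and there $(\exists\frac12)^2=1$ while $\exists((\frac12)^2)=0$.
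\end{obs}

By a \emph{filter} of $\mathbf A$ we mean a filter of its BL-reduct, and $\Fg(X)$ is the filter generated by $X$. A proper filter $P$ is \emph{prime} if the BL-algebra $\mathbf A/P$ is a chain.

\begin{lem}\label{lem:reduction}
Let $\mathbf A\in\mathbb{PBL}$ have range $\mathbf C$, let $P$ be a prime filter and put $G=\Fg(P\cap C)$. The BL-congruence of $G$ is compatible with $\forall$ and $\exists$. The range of $\mathbf A/G$ is a chain that meets the prime filter $P/G$ only in $1$.
\end{lem}

\begin{proof}
If $a\to b\in G$, then $d*a\leq b$ for some $d\in P\cap C$. By Lemma \ref{lem:basic}, $\forall a\leq\forall(d\to b)=d\to\forall b$ and $d*\exists a=\exists(d*a)\leq\exists b$. Hence $\forall a\to\forall b$ and $\exists a\to\exists b$ belong to $G$. The rest follows because $G\subseteq P$ and $G\cap C=P\cap C$ is a prime filter of $\mathbf C$.
\end{proof}

Every nontrivial BL-chain is an ordinal sum of nontrivial totally ordered Wajsberg hoops, its \emph{components}, which share only the element $1$ (see \cite{AgMo03}). For $a<1$ we write $a\ll b$ if $b\to a=a$. This means that $b=1$ or the component of $a$ precedes that of $b$. We will use the following standard facts.
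\begin{enumerate}[(O1)]
\item If $a<b$, then $b\to a$ is different from $1$ and lies in the component of $a$.
\item If $a\leq b<1$ lie in the same component, then $(b\to a)\to a=b$.
\item An idempotent $a<1$ is the least element of its component. If $a$ is not idempotent, then $a*b=a$ if and only if $a\ll b$.
\item In a \emph{standard} chain, that is, one given by a continuous t-norm on $[0,1]$, each component has the form $[a,b)\cup\{1\}$, $(a,b)\cup\{1\}$ or $\{a,1\}$.
\end{enumerate}

\begin{example}
Let $\mathbf L$ be a BL-chain, $W$ a nonempty set and $\pi\colon W\to L$ a map with supremum $1$. Let $\mathbf B$ be a subalgebra of $\mathbf L^W$ such that, for every $f\in B$, the elements
\[
\forall f=\inf_w\big(\pi(w)\to f(w)\big),\qquad \exists f=\sup_w\big(\pi(w)*f(w)\big)
\]
exist and, viewed as constant maps, belong to $B$. We call $\langle\mathbf B,\exists,\forall\rangle$ a \emph{functional algebra over $\mathbf L$}.
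\end{example}

\begin{thm}\label{thm:sound}
Every functional algebra over $\mathbf L$ satisfies {\rm (P1)--(P7)}. It satisfies {\rm (P8)} if $\mathbf L$ is a standard chain, an MV-chain or a product chain.
\end{thm}

\begin{proof}
Recall that $*$ preserves existing suprema, and that $\to$ preserves infima in its second argument and turns suprema into infima in the first. Together with $\sup\pi=1$, this gives (P1)--(P6). Fix $x,y\in B$ and put $k=\forall y$, so that $k*\pi(w)\leq y(w)$ for all $w$.

For (P7), put $t_w=\pi(w)*x(w)$ and $c=\exists x=\sup t_w$, and let $s$ be the right-hand side of (P7). For every $w$,
\[
s\geq t_w*(c\to k*t_w)\geq k*t_w*(c\to t_w).
\]
Since $\mathbf L$ is a chain, $s\geq k*t_w*(c\to t_{w'})$ for all $w,w'$. Taking the supremum over $w$ we get $s\geq k*c*(c\to t_{w'})=k*t_{w'}$. Thus $s\geq k*c$.

For (P8), put $t_w=\pi(w)\to x(w)$, $c=\forall x=\inf t_w$ and $u_w=t_w\to c$. Let $f=(y\to x)\to c$ and $m=k*\forall(f\to x)$. We have $f(w)\geq(k\to t_w)\to c\geq k*u_w$ and $\forall(f\to x)\leq f(w)\to t_w$. Hence $m*u_w\leq t_w$, and so
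\begin{equation}\label{eq:square}
m*u_w^2\leq c\quad\text{for all }w.
\end{equation}
If $m\leq c$, the second bracket in (P8) is $1$. Assume that $m>c$.

We claim that no $d$ with $c<d<1$ lies in the component of $c$. Suppose there is one. Given any $m'>c$, choose $w$ with $t_w<m'\wedge d$. By (O2), $u_w\to c=t_w<m'$, that is, $m'*u_w>c$. Applying this twice we find $w,w'$ with $m*u_w*u_{w'}>c$. The larger of $u_w,u_{w'}$ contradicts \eqref{eq:square}, and the claim follows.

By \eqref{eq:square} no $t_w$ equals $c$. Hence $c<t_w<1$ for some $w$, and by the claim the component of $c$ is not the last one. This is impossible in an MV-chain, and in a product chain it forces the component to be $\{0,1\}$. In a standard chain the claim and (O4) force the component to be $\{c,1\}$. In both cases $c^2=c$, and each $z\in L$ satisfies either $z\leq c$ or $c\ll z^2$. Therefore $z^2\to c=z\to c^2$, and the first bracket in (P8) is $1$.
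\end{proof}

\section{Building witnesses from prime filters}

In this section we find, for a given $a$, a totally ordered quotient in which $\exists a$ or $\forall a$ is attained. For $\forall a$ there is an exceptional case, which we describe precisely. Throughout, $\mathbf A\in\mathbb{PBL}$ is nontrivial and its range $\mathbf C$ is a chain.

The first lemma is the maximality argument of \cite[Section 2]{CCDR17}, stated for an arbitrary join-closed set.

\begin{lem}\label{lem:prime}
Let $G$ be a filter of a BL-algebra and $J$ a nonempty set, closed under $\vee$ and disjoint from $G$. Then some prime filter contains $G$ and is disjoint from $J$.
\end{lem}

\begin{proof}
By Zorn's Lemma, take a filter $P\supseteq G$ maximal among those disjoint from $J$. Suppose $a\to b\notin P$ and $b\to a\notin P$. Then there are $p\in P$, $k\geq1$ and $j,j'\in J$ with $p*(a\to b)^k\leq j$ and $p*(b\to a)^k\leq j'$. As $(a\to b)^k\vee(b\to a)^k=1$, we get $p\leq j\vee j'\in J$, a contradiction.
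\end{proof}

\begin{dfn}
An element $c\in C\setminus\{1\}$ is \emph{singular} if $c^2=c$ and $z^2\to c=z\to c$ for every $z\in A$.
\end{dfn}

\begin{lem}\label{lem:singular}
Let $c\in C\setminus\{1\}$.
\begin{enumerate}[$(1)$]
\item If $c$ is singular, its component in $\mathbf C$ is $\{c,1\}$. Moreover, for each prime filter $P$ with $c\notin P$, the component of $c/P$ in $\mathbf A/P$ is $\{c/P,1\}$.
\item If $c$ is not singular, $\forall b=c$ and $\forall n=1$, then $\forall\big(((n\to b)\to c)\to b\big)\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
In any BL-chain,
\begin{equation}\label{eq:ll}
z>c\ \text{ and }\ z^2\to c\leq z\to c\quad\text{imply}\quad c\ll z.
\end{equation}
Indeed, $r=z\to c$ satisfies $z\to r=r$, and by (O1) it is an element of the component of $c$ other than $1$. Item (1) follows from \eqref{eq:ll} and (O3).

For (2), let $l$ be the left-hand side and suppose that $l>c$. Put $\sigma(z)=(z^2\to c)\to(z\to c^2)$. By (P8),
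\[
\sigma(z)\vee(l\to c)=1\quad\text{for all }z\in A.
\]
Since $\mathbf C$ is a chain and $l\to c<1$, we have $\sigma(z)=1$ for $z\in C$. Taking $z=1$ gives $c^2=c$. Taking $z=l$ and using \eqref{eq:ll} gives $l\to c=c$. Now $\sigma(z)\geq c^2=l\to c$ for every $z\in A$, so $\sigma(z)=1$ for every $z\in A$. Thus $c$ is singular, a contradiction.
\end{proof}

In a functional algebra, $\forall n=1$ says that $n\geq\pi$. So we may think of the element $n$ in the next theorem as an approximation to the possibility distribution.

\begin{thm}\label{thm:witness}
Let $a,n\in A$ with $\forall n=1$.
\begin{enumerate}[$(1)$]
\item If $c=\exists a>0$, there is a prime filter $P$ such that
\[
P\cap C=\{d\in C:c*d=c\}\quad\text{and}\quad c\to n*a\in P.
\]
\item If $c=\forall a<1$, there is a prime filter $P$ such that
\[
P\cap C=\{d\in C:c\ll d\}\quad\text{and}\quad n\to a\notin P.
\]
If $c$ is not singular, we may also require that $(n\to a)\to c\in P$.
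\end{enumerate}
\end{thm}

\begin{proof}
In each case let $F$ be the set prescribed for $P\cap C$. It is a proper filter of $\mathbf C$, and $C\setminus F$ is closed under $\vee$.

(1) Put $z=c\to n*a$. We show by induction that $\exists(a*z^k)=c$ for all $k\geq0$. If $b=a*z^k$ satisfies $\exists b=c$, then by (P7) and $b\leq a$,
\[
c\leq\exists\big(b*(c\to b*n)\big)\leq\exists(b*z)\leq\exists b=c.
\]
Now suppose that $d'*z^k\leq d$ with $d'\in F$ and $d\in C$. Then
\[
c=c*d'=\exists(a*z^k*d')\leq\exists(a*d)=c*d,
\]
so $d\in F$. Thus $\Fg(F\cup\{z\})$ is disjoint from $C\setminus F$, and Lemma \ref{lem:prime} applies.

(2) Assume first that $c$ is not singular and put $z=(n\to a)\to c$. We show by induction that $\forall(z^k\to a)=c$ for all $k\geq0$. Suppose that $b=z^k\to a$ satisfies $\forall b=c$. As $a\leq b$, we have $(n\to b)\to c\leq z$. By Lemma \ref{lem:singular}(2),
\[
c=\forall b\leq\forall(z\to b)\leq\forall\big(((n\to b)\to c)\to b\big)\leq c.
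\]
If $d'*z^k\leq d$ with $d'\in F$ and $d\in C$, then
\[
d\to c=\forall(d\to a)\leq\forall\big(d'\to(z^k\to a)\big)=d'\to c=c,
\]
so $d\in F$. Lemma \ref{lem:prime} gives a prime filter $P$ with $z\in P$ and $P\cap C=F$. Since $c\notin P$, also $n\to a\notin P$.

Assume now that $c$ is singular, so that $F=\{d\in C:d>c\}$ by Lemma \ref{lem:singular}(1). Put $n'=n\wedge(c\to a)$. Then $\forall n'=1$. If $d\in C$ and $d\leq n'\to a$, then $n'\leq d\to a$, whence $1=\forall(d\to a)=d\to c$. Therefore $n'\to a\notin\Fg(F)$, and some prime filter $P\supseteq F$ omits $n'\to a$. Both $c$ and $n\to a$ are below $n'\to a$, so $P\cap C=F$ and $n\to a\notin P$.
\end{proof}

Unlike the quotients in \cite{CCDR17}, these may collapse part of $\mathbf C$. However, the collapsed part can be put back on top. Call a prime filter $P$ \emph{splitting} if $c\ll d$ for all $c\in C\setminus P$ and $d\in C\cap P$. By (O3), the filters in Theorem \ref{thm:witness} are splitting, and so is every prime filter with $P\cap C=\{1\}$. For a splitting $P$ consider the ordinal sum
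\[
\mathbf L_P=(\mathbf A/P)\oplus(P\cap C),
\]
where $P\cap C$ carries the hoop operations of $\mathbf C$. It is a BL-chain.

\begin{lem}\label{lem:LP}
Let $P$ be splitting. Then $\mathbf C$ embeds in $\mathbf L_P$ by $c\mapsto c/P$ for $c\notin P$ and $c\mapsto c$ for $c\in P$. The map $\rho\colon\mathbf L_P\to\mathbf A/P$ that fixes the lower summand and sends the upper one to $1$ is a homomorphism, and $\rho(c)=c/P$ for all $c\in C$.
\end{lem}

\begin{proof}
The chain $\mathbf C$ is the ordinal sum of $(C\setminus P)\cup\{1\}$ and $P\cap C$. The first summand is a subalgebra that meets $P$ only in $1$, so the quotient map is injective on it. Both assertions now follow from the definition of ordinal sum.
\end{proof}

\section{Hájek's possibilistic fuzzy logic}

In this section we prove that the identities of $\mathbb{PBL}$ axiomatize Hájek's logic over continuous t-norms.

Formulas are built from a countable set $Prop$ of variables with the connectives of basic logic, $\square$ and $\lozenge$. A \emph{possibilistic model} over a BL-chain $\mathbf L$ consists of a nonempty set $W$, a map $\pi\colon W\to L$ with supremum $1$, and a value $\|p\|_w\in L$ for each $p\in Prop$ and $w\in W$. The propositional connectives are evaluated at each world, and the modalities as in the Introduction. We always require models to be \emph{safe}: all the infima and suprema involved exist. For a class $\mathcal K$ of BL-chains, $\Gamma\models_{\mathcal K}\varphi$ means that, in every model over a member of $\mathcal K$, $\varphi$ has value $1$ at each world at which all formulas of $\Gamma$ have value $1$.

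The calculus $\PBL$ has the axiom schemata of basic logic and the following ones, where $\varphi\equiv\psi$ abbreviates $(\varphi\to\psi)\wedge(\psi\to\varphi)$:
\begin{enumerate}[({A}1)]
\item $\square1$, \ $\lozenge1$, \ $\neg\lozenge0$
\item $\square\lozenge\varphi\equiv\lozenge\varphi$
\item $\square(\varphi\to\square\psi)\equiv(\lozenge\varphi\to\square\psi)$
\item $\square(\square\varphi\to\psi)\equiv(\square\varphi\to\square\psi)$
\item $\square(\varphi\wedge\psi)\equiv(\square\varphi\wedge\square\psi)$
\item $\lozenge(\varphi*\lozenge\psi)\equiv\lozenge\varphi*\lozenge\psi$
\item $\square\psi*\lozenge\varphi\to\lozenge\big(\varphi*(\lozenge\varphi\to\varphi*\psi)\big)$
\item $\big[(\chi^2\to\square\varphi)\to(\chi\to(\square\varphi)^2)\big]\vee\big[\square\psi*\square\big(((\psi\to\varphi)\to\square\varphi)\to\varphi\big)\to\square\varphi\big]$
\end{enumerate}
Its rules are modus ponens and monotonicity: from $\varphi\to\psi$ infer $\square\varphi\to\square\psi$ and $\lozenge\varphi\to\lozenge\psi$. We write $\Gamma\vdash_{\PBL}\varphi$ if $\varphi$ follows from $\Gamma$ and theorems of $\PBL$ by modus ponens. The same notation applies to axiomatic extensions.

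\begin{thm}\label{thm:main}
Let $\mathcal T$ be the class of standard chains. For every finite set of formulas $\Gamma\cup\{\varphi\}$,
\[
\Gamma\vdash_{\PBL}\varphi\quad\text{if and only if}\quad\Gamma\models_{\mathcal T}\varphi.
\]
\end{thm}

We need some preparation. Let $X$ be a finite subset of a BL-chain that contains $0$ and $1$. A \emph{partial embedding} of $X$ into another BL-chain is an injective map that preserves $0$ and $1$, and preserves each operation whenever the arguments and the result lie in $X$. For hoops we omit $0$. We use two known results.
\begin{enumerate}[(F1)]
\item The classes of BL-chains, of MV-chains and of product chains have the amalgamation property \cite{Montagna06}. By iteration, finitely many chains in one of these classes that have a common subalgebra embed in a single chain of the class, by embeddings that agree on that subalgebra.
\item Finite subsets of MV-chains partially embed in $\Luk$, and finite subsets of product chains partially embed in $[0,1]_\Pi$ \cite{Hajek98}. Finite subsets of totally ordered Wajsberg hoops partially embed in the hoop reduct of $\Luk$ \cite{BlFe00}.
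\end{enumerate}

Fix a finite set $\Gamma\cup\{\varphi\}$. Let $\Sigma$ be the set of subformulas of $\Gamma\cup\{\varphi,\lozenge1\}$, and let $\Sigma_0$ consist of those that begin with a modality. Put
\[
\nu=\bigwedge_{\square\psi\in\Sigma_0}(\square\psi\to\psi)\ \wedge\bigwedge_{\lozenge\psi\in\Sigma_0}(\psi\to\lozenge\psi).
\]
This is the canonical accessibility degree used for Gödel logic in \cite{CaRo15,RTEG22}. Let $\Sigma^+$ be the set of subformulas of the formulas $\nu*\psi$ and $\nu\to\psi$, for $\psi\in\Sigma$. Given a BL-chain $\mathbf L$, maps $s\colon\Sigma_0\to L$ and $v\colon Prop\to L$, and $\chi\in\Sigma^+$, we write $\chi[s,v]$ for the propositional value of $\chi$ when its maximal modal subformulas are treated as atoms evaluated by $s$.

\begin{lem}\label{lem:model}
Let $\mathbf L$ be a standard chain and let $s\colon\Sigma_0\to L$ satisfy $s(\lozenge1)=1$. Suppose that
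\begin{equation}\label{eq:goal}
\sup_v\,(\nu*\psi)[s,v]\geq s(\lozenge\psi)\quad\text{for }\lozenge\psi\in\Sigma_0,\qquad
\inf_v\,(\nu\to\psi)[s,v]\leq s(\square\psi)\quad\text{for }\square\psi\in\Sigma_0.
\end{equation}
Then $W=L^{Prop}$, $\pi(v)=\nu[s,v]$ and $\|p\|_v=v(p)$ define a possibilistic model in which $\|\chi\|_v=\chi[s,v]$ for all $\chi\in\Sigma$.
\end{lem}

\begin{proof}
By the definition of $\nu$, the reverse inequalities in \eqref{eq:goal} also hold. The equality for $\lozenge1$ says that $\sup\pi=1$. The model is safe because $\mathbf L$ is complete. The last assertion follows by induction on $\chi$, the modal steps being the equalities in \eqref{eq:goal}.
\end{proof}

For the next lemma, suppose that $\mathbf A$ is as in Section 3 and $e$ is a homomorphism from the formula algebra to $\mathbf A$. Since $e$ maps $\Sigma_0$ into $C$, for each splitting $P$ we may compute in $\mathbf L_P$ the value
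\[
\chi_P=\chi[e,v_P],\qquad\text{where }v_P(p)=e(p)/P.
\]

\begin{lem}\label{lem:worlds}
Suppose that $\Gamma\nvdash\varphi$ in an axiomatic extension of $\PBL$. Then there are $\mathbf A$ and $e$ as above, with $\mathbf A$ satisfying the added axioms, and a finite set $\mathcal P$ of splitting prime filters that consists of:
\begin{enumerate}[$(1)$]
\item a filter $P$ with $P\cap C=\{1\}$, $\varphi_P<1$, and $\gamma_P=1$ for all $\gamma\in\Gamma$;
\item for each $\lozenge\psi\in\Sigma_0$ with $c=e(\lozenge\psi)>0$, a filter $P$ with $P\cap C=\{d:c*d=c\}$ and $(\nu*\psi)_P\geq c$;
\item for each $\square\psi\in\Sigma_0$ with $c=e(\square\psi)<1$, a filter $P$ with $P\cap C=\{d:c\ll d\}$ such that $(\nu\to\psi)_P=e(\nu\to\psi)/P<1$, and such that $(\nu\to\psi)_P\leq c$ if $c$ is not singular.
\end{enumerate}
\end{lem}

\begin{proof}
By the monotonicity rules, provable equivalence is a congruence on formulas. The Lindenbaum--Tarski algebra lies in $\mathbb{PBL}$ and satisfies the added axioms. By Lemma \ref{lem:prime} it has a prime filter that contains the classes of the formulas in $\Gamma$ and omits that of $\varphi$. Let $\mathbf A$ be the quotient given by Lemma \ref{lem:reduction} and let $e$ be the natural map. By Lemma \ref{lem:LP},
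\[
\rho(\chi_P)=e(\chi)/P\quad\text{for every splitting }P\text{ and }\chi\in\Sigma^+.
\]
When $P\cap C=\{1\}$ the map $\rho$ is the identity, so the image of the chosen prime filter satisfies (1).

By (P5) and Lemma \ref{lem:basic}(2), the element $n=e(\nu)$ satisfies $\forall n=1$. We apply Theorem \ref{thm:witness} to $n$ and $a=e(\psi)$.

In case (2), $t=(\nu*\psi)_P$ satisfies $\rho(t)\geq c/P$. If $c\notin P$, then $c$ lies in the lower summand and $t\geq c$. If $c\in P$, then $c$ is the least element of $P\cap C$, and $t\in P\cap C$ because $\rho(t)=1$. Again $t\geq c$.

In case (3), $t=(\nu\to\psi)_P$ satisfies $\rho(t)<1$, so $t=\rho(t)$. If $c$ is not singular, then $\rho(t)\leq c/P$. As $c\notin P$, this means that $t\leq c$.
\end{proof}

The infima with singular value need not be attained. To approximate them we adapt a device from Gödel modal logic \cite{CMRR17}: we use many copies of one world, with some of its values moved closer and closer to the infimum.

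\begin{proof}[Proof of Theorem \ref{thm:main}]
The values of the formulas in a model form a functional algebra, and the rules preserve the property of having value $1$ at all worlds. So soundness follows from Theorem \ref{thm:sound}.

Suppose that $\Gamma\nvdash_{\PBL}\varphi$ and apply Lemma \ref{lem:worlds}. By (F1) we may regard the chains $\mathbf L_P$, $P\in\mathcal P$, as subalgebras of one BL-chain $\mathbf L$, all containing the same copy of $\mathbf C$. Put
\[
X_P=\{\chi_P:\chi\in\Sigma^+\}\cup\{0,1\},\qquad X=\bigcup_{P\in\mathcal P}X_P.
\]
Let $E_1,\dots,E_m$ be the components of $\mathbf L$ that meet $X\setminus\{1\}$, in increasing order, and put $Y_j=(X\cap E_j)\setminus\{1\}$.

If $Y_j$ contains a singular element $c$, then $Y_j=\{c\}$. Indeed, by Lemma \ref{lem:singular}(1) the component of $c$ in each $\mathbf L_P$ is $\{c,1\}$, whichever summand contains $c$. Moreover, the relation $\ll$ of $\mathbf L_P$ is the restriction of that of $\mathbf L$.

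Let $\mathbf Z$ be the standard chain that has a \L ukasiewicz summand on each interval $[\frac1{k+1},\frac1k]$, $k\geq1$. Define a standard chain $\mathbf T$ as an ordinal sum over the intervals $I_j=[\frac{j-1}m,\frac jm]$. On $I_j$ we put a copy of $\mathbf Z$ if $Y_j$ consists of a singular element, and a copy of $\Luk$ otherwise.

Define $g\colon X\to T$ as follows. Put $g(1)=1$. If $Y_j=\{c\}$ with $c$ singular, put $g(c)=\frac{j-1}m$. Otherwise use (F2) to partially embed $Y_j\cup\{1\}$ in the hoop $[\frac{j-1}m,\frac jm)\cup\{1\}$. Since $0\in Y_1$ is idempotent, $g(0)=0$. Operations on elements of different components are determined by the order of the components, so $g$ is a partial embedding. Let $s$ be the restriction of $g\circ e$ to $\Sigma_0$. Then $s(\lozenge1)=1$, and
\begin{equation}\label{eq:transfer}
\chi[s,g\circ v_P]=g(\chi_P)\quad\text{for all }\chi\in\Sigma^+\text{ and }P\in\mathcal P.
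\end{equation}
Here the variables outside $\Sigma$ are given arbitrary values.

We now check \eqref{eq:goal}. The inequalities are trivial if $e(\lozenge\psi)=0$ or $e(\square\psi)=1$. The others follow from \eqref{eq:transfer} and Lemma \ref{lem:worlds}, except when $c=e(\square\psi)$ is singular. In that case let $P$ be the corresponding filter, let $Y_j=\{c\}$, and put
\[
M=\{b\in A/P:c<b<1\}\subseteq L_P.
\]
The set $M$ is disjoint from $C$, and $M\cup\{1\}$ is a union of components of $\mathbf L_P$ or equals $\{1\}$. Each element of $X_P\setminus M$ is either below or equal to $c$, or belongs to $P\cap C$. In the latter case $g$ sends it into $[\frac jm,1]$.

Let $\delta>0$. Infinitely many \L ukasiewicz summands of $I_j$ lie below $g(c)+\delta$. By (F2) we can redefine $g$ on $X_P\cap M$ by partially embedding the finitely many components involved in distinct such summands, in the right order. By the previous paragraph, the resulting map $g'\colon X_P\to T$ still preserves $\ll$, so it is a partial embedding. It agrees with $g$ on $X_P\cap C$. By Lemma \ref{lem:worlds}(3), $(\nu\to\psi)_P$ is at most $c$ or belongs to $M$. Hence
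\[
(\nu\to\psi)[s,g'\circ v_P]=g'\big((\nu\to\psi)_P\big)<g(c)+\delta=s(\square\psi)+\delta.
\]
This proves \eqref{eq:goal}.

Consider the model given by Lemma \ref{lem:model} and the filter $P$ of Lemma \ref{lem:worlds}(1). At the world $g\circ v_P$ all the formulas of $\Gamma$ have value $1$ and $\varphi$ does not.
\end{proof}

\begin{cor}
The variety $\mathbb{PBL}$ is generated by the functional algebras over standard chains.
\end{cor}

\begin{proof}
These algebras belong to $\mathbb{PBL}$ by Theorem \ref{thm:sound}. If they satisfy $\varphi\approx\psi$, then $\varphi\equiv\psi$ is a theorem of $\PBL$ by Theorem \ref{thm:main}. By Lemma \ref{lem:basic}(4), every theorem takes only the value $1$ in the members of $\mathbb{PBL}$.
\end{proof}

\section{Main subvarieties}

We now treat the subvarieties that correspond to \L ukasiewicz logic and product logic. In each case a single t-norm suffices. We omit the Gödel case, in which (P8) is trivial and the problem is already solved \cite{RTEG22}.

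\subsection{Possibilistic MV-algebras}

Let $\PMV$ be the calculus obtained from $\PBL$ by adding $\neg\neg\varphi\to\varphi$ and removing (A8). The removal does not change the logic.

\begin{lem}\label{lem:mv}
An MV-algebra with operations $\forall,\exists$ that satisfy {\rm (P1)--(P7)} also satisfies {\rm (P8)}.
\end{lem}

\begin{proof}
Lemma \ref{lem:basic} uses only (P1)--(P6). It gives $\forall\neg a=\neg\exists a$, and hence $\exists\neg a=\neg\forall a$. Put $c=\forall x$ and $f=(y\to x)\to c$. By contraposition, $f=\neg c\to\neg x*y$. Applying (P7) to $\neg x$ and $y$ we get
\[
\forall y*\neg c\leq\exists(\neg x*f)=\exists\neg(f\to x)=\neg\forall(f\to x).
\]
Thus $\forall y*\forall(f\to x)\leq c$, and the second bracket in (P8) is $1$.
\end{proof}

\begin{thm}\label{thm:mv}
The following are equivalent for every finite set of formulas $\Gamma\cup\{\varphi\}$:
\begin{enumerate}[$(1)$]
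\item $\Gamma\vdash_{\PMV}\varphi$.
\item $\Gamma\models\varphi$ over the class of all MV-chains.
\item $\Gamma\models\varphi$ over $\Luk$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:sound} shows that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails. By Lemma \ref{lem:mv}, applied to the Lindenbaum--Tarski algebra, (A8) is derivable. So we may use Lemma \ref{lem:worlds} with $\mathbf A$ an MV-algebra. The chain $\mathbf C$ has only one component. Hence $P\cap C=\{1\}$ for each $P\in\mathcal P$, and $\mathbf L_P=\mathbf A/P$ is an MV-chain.

If $c$ is singular in Lemma \ref{lem:worlds}(3), then $L_P=\{c,1\}$ by Lemma \ref{lem:singular}(1). Thus $(\nu\to\psi)_P\leq c$ in this case too. Amalgamate the chains $\mathbf L_P$ over $\mathbf C$ in an MV-chain, and let $g$ partially embed the union of the sets $X_P$ in $\Luk$. With $s=g\circ e$ on $\Sigma_0$ we obtain \eqref{eq:transfer}, and hence \eqref{eq:goal}. Lemma \ref{lem:model} and Lemma \ref{lem:worlds}(1) show that (3) fails.
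\end{proof}

\subsection{Possibilistic product algebras}

Let $\PP$ be the extension of $\PBL$ by the axioms of product logic,
\[
\neg\neg\chi\to\big((\varphi*\chi\to\psi*\chi)\to(\varphi\to\psi)\big)\qquad\text{and}\qquad\neg(\varphi\wedge\neg\varphi).
\]
In $[0,1]_\Pi$ there is no room for new components above $0$. We use the automorphisms $x\mapsto x^k$ instead.

\begin{thm}\label{thm:prod}
The following are equivalent for every finite set of formulas $\Gamma\cup\{\varphi\}$:
\begin{enumerate}[$(1)$]
\item $\Gamma\vdash_{\PP}\varphi$.
\item $\Gamma\models\varphi$ over the class of all product chains.
\item $\Gamma\models\varphi$ over $[0,1]_\Pi$.
\end{enumerate}
\end{thm}

\begin{proof}
As before, it suffices to show that (3) fails if (1) does. Apply Lemma \ref{lem:worlds} with $\mathbf A$ a product algebra, and set aside the filters assigned to formulas $\square\psi$ with $e(\square\psi)=0$. The nonzero elements of $\mathbf C$ form a cancellative hoop. Therefore none of them is singular, and each remaining filter satisfies $P\cap C=\{1\}$, so that $\mathbf L_P=\mathbf A/P$ is a product chain.

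Amalgamate these chains over $\mathbf C$ in a product chain, let $g$ partially embed the union of their sets $X_P$ in $[0,1]_\Pi$, and put $s=g\circ e$ on $\Sigma_0$. This gives an assignment $v$ with $\varphi[s,v]<1$ and $\gamma[s,v]=1$ for $\gamma\in\Gamma$. It also gives all the inequalities in \eqref{eq:goal} except those with $e(\square\psi)=0$.

Fix such a formula $\square\psi$ and its filter $P$, so that $P\cap C=C\setminus\{0\}$. Let $h$ partially embed $\{e(\chi)/P:\chi\in\Sigma^+\}\cup\{0,1\}$ in $[0,1]_\Pi$. Put $v'(p)=h(e(p)/P)$ for the variables in $\Sigma$, and $s'(\mu)=h(e(\mu)/P)$ for $\mu\in\Sigma_0$. By Lemma \ref{lem:worlds}(3),
\[
r=(\nu\to\psi)[s',v']<1.
\]
Moreover, $s'(\mu)=0$ if $s(\mu)=0$, and $s'(\mu)=1$ otherwise. Thus the maps $s^{1/k}$ converge to $s'$ and have the same zeros as $s'$.

Once the set of arguments equal to $0$ is fixed, a term function of $[0,1]_\Pi$ is either identically zero, or positive and continuous; this is immediate by induction on the term. Hence $r_k=(\nu\to\psi)[s^{1/k},v']$ converges to $r$. Since $x\mapsto x^k$ is an automorphism, $(\nu\to\psi)[s,(v')^k]=r_k^{\,k}$, which converges to $0$. This completes the proof of \eqref{eq:goal}, and Lemma \ref{lem:model} gives the required model.
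\end{proof}

\section{Models over arbitrary BL-chains}

The aim of this section is to show that Theorem \ref{thm:main} has no analogue for the general semantics of basic logic. We say that the logic of a class $\mathcal K$ is \emph{finitely axiomatizable} if its valid formulas are the theorems of a calculus with finitely many axiom schemata and finitely many finitary rule schemata, each sound for $\mathcal K$. Here a rule is \emph{sound} if, in every model over a member of $\mathcal K$, its conclusion has value $1$ at all worlds whenever its premises do.

Let $\mathbf S_N$ be the ordinal sum of the MV-chain with $N+1$ elements and the hoop $(0,1]$ with the minimum t-norm. It is a complete BL-chain, and the infimum of its upper summand is the coatom of the lower one. Because of such infima, a formula can force the first component to be discrete. Two worlds of very low possibility can then impose incompatible congruences on its length.

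We write $\Gamma(\mathbf G,u)$ for the MV-algebra $[0,u]$ of an ordered Abelian group $\mathbf G$. For formulas, $\varphi\oplus\psi$ is $\neg\varphi\to\psi$ and $k\varphi$ is the $k$-fold sum. Given an integer $q\geq2$ and variables $p,p_0,p_1$, put $\xi_i=\neg p_i$ and
\begin{gather*}
\zeta_0=\big((q-1)\xi_0\equiv\neg\xi_0\big),\qquad \zeta_1=\big((q-1)\xi_1\equiv\neg\xi_1*\square p\big),\\
\varphi_q=(\square\neg\neg p\to\square p)\vee\neg\neg\square p\vee\bigvee_{i=0,1}\big(\lozenge(\zeta_i^2)\to\lozenge\zeta_i*\square p\big).
\end{gather*}

\begin{lem}\label{lem:valid}
The formula $\varphi_q$ is valid in every possibilistic model over a BL-chain.
\end{lem}

\begin{proof}
Let $c=\|\square p\|$ and $k=\|\square\neg\neg p\|$, and assume that the first two disjuncts are less than $1$. The first component $E$ of the chain is an MV-chain $\Gamma(\mathbf G,u)$, with $\mathbf G$ totally ordered \cite{CDM00}. Our assumption says that $k>c$ and $c\in E\setminus\{1\}$.

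Suppose that $c<d<1$ with $d\in E$. If $\|p\|_w\in E$, then $\|p\|_w=\|\neg\neg p\|_w$, so $\pi(w)\to\|p\|_w\geq k$. Otherwise $\pi(w)\to\|p\|_w\geq\|p\|_w>d$. Hence $c\geq k\wedge d$, which is absurd. So $c$ is the coatom of $E$, and $\varepsilon=u-c$ is the least positive element of $\mathbf G$.

The formulas $\xi_i$ and $\zeta_i$ take their values in $E$. If $\zeta_0$ has value $1$ at some world, the value $x$ of $\xi_0$ there satisfies $\min((q-1)x,u)=u-x$, so $qx=u$. If $\zeta_1$ has value $1$ at some world, the value $y$ of $\xi_1$ there satisfies $\min((q-1)y,u)=\max(u-y-\varepsilon,0)$, so $qy=u-\varepsilon$. These cannot both happen, since $q(x-y)=\varepsilon$ is impossible. Thus some $\zeta_i$ is at most $c$ at every world, and the corresponding disjunct has value $1$.
\end{proof}

We now build an algebra that refutes $\varphi_q$. For $i=0,1$ let $\mathbf B_i=\Gamma(\mathbb Z\lex\mathbb Z,(q,i))$. In both chains the atom $\varepsilon=(0,1)$ generates a copy of Chang's algebra. We identify the two copies and call them $\mathbf C$. Put $c=\neg\varepsilon$. Let $\mathbf B$ be the ordinal sum of $\mathbf C$ and a two-element hoop $\{b,1\}$. Put $b^-=c$, $b^+=1$, and $a^-=a^+=a$ for $a\in C$.

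Let $\mathbf A_q$ be the BL-algebra $\mathbf B\times\mathbf B_0\times\mathbf B_1$, with $\mathbf C$ identified with the diagonal and with the operations
\begin{equation}\label{eq:ops}
\begin{split}
\forall(a,a_0,a_1)&=a^-\wedge(\varepsilon\to a_0)\wedge(\varepsilon\to a_1),\\
\exists(a,a_0,a_1)&=a^+\vee(\varepsilon*a_0)\vee(\varepsilon*a_1).
\end{split}
\end{equation}
The right-hand sides are computed in $\mathbf C$. This makes sense because $\varepsilon\to a_i\in\{c,1\}$ and $\varepsilon*a_i\in\{0,\varepsilon\}$.

\begin{lem}\label{lem:refute}
The identity $\varphi_q\approx1$ fails in $\mathbf A_q$.
\end{lem}

\begin{proof}
Evaluate $p$ as $(b,1,1)$, and choose $p_0,p_1$ so that $\xi_0=(0,(1,0),0)$ and $\xi_1=(0,0,(1,0))$. Then $\square p=c$ and $\square\neg\neg p=1$. Also $\zeta_0=(0,1,0)$ and $\zeta_1=(\varepsilon,\varepsilon,1)$, so $\lozenge\zeta_i=\lozenge(\zeta_i^2)=\varepsilon$ for $i=0,1$. Since $\varepsilon*c=0$, all four disjuncts have value $c$.
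\end{proof}

\begin{thm}\label{thm:nfa}
Let $\mathcal K$ be a class of BL-chains that contains $\mathbf S_N$ for every $N\geq1$. Then the logic of $\mathcal K$ is not finitely axiomatizable. In particular, this holds for the class of all BL-chains and for the class of all complete BL-chains.
\end{thm}

\begin{proof}
Let $\mathbf A^*$ be a nonprincipal ultraproduct of the algebras $\mathbf A_{m!+1}$, $m\geq1$. We will show that every rule sound for $\mathcal K$ holds in $\mathbf A^*$ as a quasi-identity, axioms being rules without premises. This suffices. Indeed, by \L o\'s's theorem, the rules of a finite sound calculus then all hold in some $\mathbf A_q$. By Lemmas \ref{lem:valid} and \ref{lem:refute}, that calculus does not prove the valid formula $\varphi_q$.

We mark ultraproducts with a star. Let $\omega\in\mathbb Z^*$ be the class of the sequence $(m!)$. Then $\mathbf A^*=\mathbf B^*\times\mathbf B_0^*\times\mathbf B_1^*$, where $\mathbf B^*$ is the ordinal sum of $\mathbf C^*$ and $\{b,1\}$, and
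\[
\mathbf B_i^*=\Gamma(\mathbb Z^*\lex\mathbb Z^*,(\omega+1,i)).
\]
The copy of $\mathbf C^*$ in $\mathbf B_i^*$ consists of the elements $(0,t)$, $t\geq0$, and their negations. The operators are again given by \eqref{eq:ops}.

We claim that $\mathbf B_0^*$ and $\mathbf B_1^*$ are isomorphic over $\mathbf C^*$. The rational multiples of $\omega$ form a divisible subgroup $V$ of $\mathbb Z^*$, and $V\cap\mathbb Z=\{0\}$. Divisible Abelian groups are injective, so the projection $V\oplus\mathbb Z\to V$ extends to a homomorphism $\lambda\colon\mathbb Z^*\to V$. The map
\[
(r,t)\mapsto(r,\,t+r-\lambda(r))
\]
is an automorphism of the ordered group $\mathbb Z^*\lex\mathbb Z^*$. It fixes each $(0,t)$ and sends $(\omega+1,0)$ to $(\omega+1,1)$. This proves the claim, and we identify both chains with a single chain $\mathbf D$.

Suppose that some evaluation in $\mathbf A^*$ gives the value $1$ to the premises of a rule but not to its conclusion. Let $X\subseteq D$ consist of $0,\varepsilon,c,1$ and all coordinates, other than $b$, of the values of the subformulas of the rule. Consider the group $\mathbb Q^*\lex\mathbb Z^*$, which contains $\mathbb Z^*\lex\mathbb Z^*$. It has least positive element $\varepsilon$, and its quotient by $\mathbb Z\varepsilon$ is divisible. By Presburger's theorem, such an ordered group is elementarily equivalent to $\mathbb Z$ \cite[Section 3.1]{Marker02}. The existence of a partial embedding of $X$ in some interval $[0,u]$, sending $\varepsilon$ to the least positive element, is a first-order statement true in this group. Hence there is a partial embedding $g$ of $X$ in some $\Gamma(\mathbb Z,N)$ such that $g(\varepsilon)$ is the atom. Then $g(c)$ is the coatom.

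For each $t\in(0,1)$ in the upper summand of $\mathbf S_N$, let $g_t$ extend the restriction of $g$ to $X\cap C^*$ by $g_t(b)=t$. It is a partial embedding of a subset of $\mathbf B^*$ in $\mathbf S_N$, and for each $a$ in its domain
\begin{equation}\label{eq:limits}
\inf_t g_t(a)=g(a^-),\qquad\sup_t g_t(a)=g(a^+).
\end{equation}
Define a model over $\mathbf S_N$ with worlds $w_t$, $0<t<1$, of possibility $1$, and two further worlds $w_0,w_1$ of possibility $g(\varepsilon)$. If a variable of the rule has value $(a,a_0,a_1)$ in $\mathbf A^*$, give it the values $g_t(a)$, $g(a_0)$ and $g(a_1)$ at $w_t$, $w_0$ and $w_1$, respectively. By induction, using \eqref{eq:ops} and \eqref{eq:limits} in the modal steps, the same description holds for every subformula of the rule. Thus the premises have value $1$ at all worlds and the conclusion does not. So the rule is not sound for $\mathcal K$.
\end{proof}

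\subsection*{Conclusions and further work}

We have given finite calculi for Hájek's logic KD45 over \L ukasiewicz logic, over product logic and over the class of all continuous t-norms, and we have shown that none exists over the class of all BL-chains. The positive results rest on (P7) and (P8), which can be iterated until they generate the filter of a witnessing world.

Two questions are not answered here. The first is to find a transparent infinite axiomatization over all BL-chains. The second is whether the logic of each single continuous t-norm is finitely axiomatizable. For the ordinal sum of two \L ukasiewicz t-norms our proof already does not apply, since the amalgam may have too many components.

\end{document}
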